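\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Singular dilute limit of two-dimensional polymer turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive exact results for the stationary states of the randomly forced two-dimensional Oldroyd-B model. At any nonzero concentration the Lyapunov exponent lies below the inverse relaxation time, and the dissipation is at least that of a planar extension at the same rate. Under ergodicity hypotheses on the Newtonian flow alone, we prove that the dilute limit is singular above the coil-stretch transition: polymers absorb a finite fraction of the injected power, however small their concentration. For any positive stress diffusivity we locate the threshold of this effect exactly, and show that it strictly precedes the coil-stretch transition.
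\end{abstract}
\maketitle

Traces of flexible polymers can change a turbulent flow by a finite amount. In soap films they suppress large-scale motion \cite{AK02}. Boffetta, Celani and Musacchio \cite{BCM03} reproduced this effect with the Oldroyd-B model and explained its sign by an energy balance. They also found numerically that the feedback brings the Lyapunov exponent below the inverse relaxation time $1/\tau$, and that a tenfold change of the concentration parameter $\eta$ has almost no effect. They left open whether the limit $\eta\to0$ is singular.

The accepted picture is due to Balkovsky, Fouxon and Lebedev \cite{BFL00,BFL01}. Below the coil-stretch transition, the square elongation has a density with a power law tail of exponent $-1-q$ (see also Refs.~\cite{C00,PPV23}). Cutting off this tail where elastic and viscous stresses match, they estimated a polymer dissipation of order $\eta^q$ for $q<1$, which vanishes with $\eta$. Above the transition they dropped the thermal source of stress, so that $\eta$ scales out of the equations (see also Ref.~\cite{BC18}). The rescaled equations, however, still admit the Newtonian solution, and rescaling does not tell which state is selected. A drop of the Lyapunov exponent does not decide the matter either, since exponents can collapse under arbitrarily small perturbations \cite{B02}. The rigorous results on turbulent stretching that we know of concern passive polymers in prescribed random flows \cite{FT24,BT26}. A saturation of the polymer dissipation has recently been reported in elastic turbulence, in the different limit of large $\tau$ \cite{GR26}.

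Here we prove three statements. Statement (A) turns the reduction of Lagrangian chaos into an explicit inequality. Statement (B) answers the question of Ref.~\cite{BCM03}: above the coil-stretch transition the limit is singular, with zero or small stress diffusivity. Statement (C) gives the exact threshold when the diffusivity is positive, as in the active simulations of Ref.~\cite{BCM03}. There is then a range below the coil-stretch transition where the polymer dissipation does not vanish with $\eta$.

In a periodic box of side $2\pi$ the model reads
\begin{align}
\partial_t u+u\cdot\nabla u&=-\nabla p+\nu\Delta u-\alpha u+\nabla\cdot\Sigma+\dot W,
\qquad \Sigma=\frac{2\eta\nu}{\tau}\,\sigma, \label{u}\\
\partial_t\sigma+u\cdot\nabla\sigma&=A\sigma+\sigma A^T-\frac2\tau(\sigma-\one)+\kappa\Delta\sigma . \label{s}
\end{align}
The velocity is solenoidal with zero mean, $A_{ij}=\partial_ju_i$, $\nu>0$, and $\alpha,\kappa\ge0$. The integral $\int$ denotes the average over the box, $\|\cdot\|$ the corresponding $L^2$ norm, and $|\cdot|$ the Euclidean norm of vectors and matrices. We write $\E$ for the ensemble average and $\langle\cdot\rangle$ for the average over space and all randomness. The forcing $W$ is a solenoidal Wiener process in the Sobolev space $H^5$. Its Fourier modes are independent and include three pairwise nonparallel wave vectors. It injects energy at the rate $F=\frac12\E\|W(1)\|^2$ and enstrophy at the rate $F_\omega=\frac12\E\|\nabla W(1)\|^2$.

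By a \emph{stationary state} we mean a statistically stationary solution, continuous in time with values in $C^2$, with $\sigma$ positive definite and $\langle|u|^2+\tr\sigma\rangle<\infty$, whose past is independent of later increments of $W$. Our results hold for every such state. As in Ref.~\cite{BCM03}, existence is taken for granted. For the deterministic equations global regularity is known when $\kappa>0$ \cite{CK12} and, to our knowledge, open when $\kappa=0$.

A molecule follows the path $dX=u\,dt+\sqrt{2\kappa}\,dB$, $X_0=x$, where $B$ is an independent Brownian motion with average $\E_B$. A uniformly distributed $X_0$ remains uniform in each realization of the flow. The deformation matrix solves $\dot M_t=A(X_t,t)M_t$, $M_0=\one$, and has singular values $e^{\pm\rho_t}$ with $\rho_t\ge0$. The Lyapunov exponent and its generalizations are
\begin{equation}
\lambda=\lim_{t\to\infty}\frac{\langle\rho_t\rangle}{t}=\inf_{t>0}\frac{\langle\rho_t\rangle}{t},
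\qquad L_n=\liminf_{t\to\infty}\frac1t\ln\langle|M_t|^n\rangle ,
\label{lyap}
\end{equation}
where the second equality follows from subadditivity. Let $P_{t',t}$ be the propagator of Eq.~(\ref{s}) without the relaxation term, and put $m[s]=\int\tr s$ for a symmetric tensor field $s$. For any test field $Q$, the Feynman--Kac formula gives
\begin{equation}
\int Q:P_{0,t}s=\int dx\;\E_B\big[Q(X_t):M_t\,s(x)M_t^T\big],
\label{FK}
\end{equation}
so $P$ preserves positivity. The conformation tensor is
\begin{equation}
\sigma(t)=e^{-2t/\tau}P_{0,t}\,\sigma(0)+\frac2\tau\int_0^te^{-2(t-t')/\tau}P_{t',t}\one\,dt' ,
\label{duh}
\end{equation}
which for $\kappa=0$ is the Lagrangian representation of Ref.~\cite{BFL01}.

We denote the Newtonian velocity ($\eta=0$) by $v$ and its Lyapunov exponent at diffusivity $\kappa$ by $\lambda_\kappa$. The coil-stretch transition of a single molecule is at $\lambda_\kappa\tau=1$, and $Wi=\lambda_0\tau$. The Newtonian equation is well posed and Feller in $L^2$, and its stationary solutions are continuous in $H^4$ \cite{KS12}. We make two hypotheses about it.

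(N1) It has a unique stationary measure $\mu$.

(N2) At $\kappa=0$, for $\mu$-almost every $v(0)$, almost every $x$ and every unit vector $n$, one has $t^{-1}\ln|M_tn|\to\lambda_0$ almost surely.

For $\alpha=0$ both are theorems, at any $\nu>0$, when the forcing amplitudes are comparable to $|k|^{-a}$ with $a>6$ \cite{BBP22} (see Refs.~\cite{HM06,CR24} for finitely many forced modes). For $\alpha>0$ we assume them. Statement (A) uses neither, and (C) uses only (N1).

\medskip
{\em Passive polymers}. Let $\kappa>0$. Apart from relaxation, the total stress in a typical realization of the Newtonian flow grows at the rate
\begin{equation}
\Lambda_\kappa=\lim_{t\to\infty}\frac1t\,\E\ln\int dx\,\E_B|M_t|^2 .
\end{equation}
It differs from $L_2$ in that the logarithm precedes the average over the forcing. The least favorable initial stress is amplified by
\[
z_t=\min_{x,\,|n|=1}\E_B|M_tn|^2=\inf_{s\ge0}\frac{m[P_{0,t}s]}{m[s]},
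\]
and the most favorable one by the $L^2$ operator norm $\|P_{0,t}\|$. We show that all these rates agree, and that they exceed the rate for a single molecule:
\begin{gather}
\Lambda_\kappa=\lim_{t\to\infty}\frac{\E\ln z_t}{t}=\lim_{t\to\infty}\frac{\E\ln\|P_{0,t}\|}{t},
\label{rates}\\
\Lambda_\kappa>2\lambda_\kappa .
\label{gap}
\end{gather}

We need two estimates valid for any solenoidal $u$. Throughout, $b,c,C$ are positive constants independent of $\eta$. By Nash's bound \cite{N58}, which is insensitive to a solenoidal drift, the density of $X_t$ has $L^2$ norm at most $C[1+(\kappa t)^{-1/2}]$ for every starting point. Hence, for any vector field $w$ of zero mean,
\begin{equation}
\sup_x\E_B\int_0^t(|w|+|\nabla w|)(X_{t'},t')\,dt'\le C I_t[w],\qquad
I_t[w]=\int_0^t\big[1+(\kappa t')^{-1/2}\big]\|\nabla w\|\,dt' .
\label{nash}
\end{equation}
Next, for $s=P_{0,t}s_0$, Ladyzhenskaya's inequality gives $\frac12\frac{d}{dt}\|s\|^2+\kappa\|\nabla s\|^2\le C\|\nabla u\|\,\|s\|(\|s\|+\|\nabla s\|)$. Thus, for a suitable $b=b(\kappa,\tau)$,
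\begin{equation}
\frac{d}{dt}\ln\|s\|+\frac\kappa2\frac{\|\nabla s\|^2}{\|s\|^2}\le\frac1\tau+b\|\nabla u\|^2 .
\label{L2}
\end{equation}
With Jensen's inequality these estimates yield
\begin{equation}
e^{-CI_t[u]}\le z_t\le\tfrac12\int dx\,\E_B|M_t|^2\le\|P_{0,t}\|\le e^{t/\tau+b\Omega_t},
\qquad \Omega_t=\int_0^t\|\nabla u\|^2dt' .
\label{chain}
\end{equation}
In particular $\|P_{0,t}\|\ge1$, because $|M_t|^2\ge2$.

Now fix a realization of $v$ and condition the path on $X_0=x$ and $X_1=y$. We claim that \emph{the support of the law of $M_1$ contains a neighborhood of the identity in $SL(2,\mathbb R)$}. A forced mode has nondegenerate quadratic variation, so it vanishes only on a null set of times. Almost surely there is then a time interval on which three pairwise nonparallel modes are nonzero. On that interval $A_{11},A_{12},A_{21}$ are linearly independent functions of position, since a linear relation would give a nonzero quadratic form in $k$ vanishing in three directions.

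By Girsanov's theorem the conditioned path has full support among continuous paths from $x$ to $y$, and $M_1$ depends continuously on the path. Paths that hop rapidly through the box with occupation density $\phi(\cdot,t)$ approximate the solution of $\dot M=(\int\phi A)M$. The choice $\phi=1$ gives $\int\phi A=0$. On the interval just found, the Gram matrix of $A_{11},A_{12},A_{21}$ is invertible. Adding a small combination of these functions to $\phi$ therefore produces any sufficiently small constant traceless matrix. This proves the claim.

It follows that for every unit vector $n$ and every matrix $Q\ge0$ of unit trace, the variable
\[
V=(M_1n)^TQ\,(M_1n)
\]
has positive conditional mean and variance. Both are continuous in $(x,y,n,Q)$. Indeed the transition density is positive and continuous, and its products with the conditional moments of $M_1$ are fundamental solutions of linear parabolic systems. By compactness, the mean and the variance have positive lower bounds that depend only on $v$ during the unit interval. The variable $V$ also has an upper bound $V_{\max}$ of this kind.

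The bounds on the mean, inserted in Eq.~(\ref{FK}), show that for $s\ge0$
\[
a_t^-\,m[s]\,\one\le P_{t,t+1}s\le a_t^+\,m[s]\,\one ,
\]
where $a_t^\pm$ are positive, finite and stationary in $t$. Hence $z_t\ge a_0^-m[P_{1,t}\one]$. Splitting a general $s$ into positive and negative parts, we also get
\[
\|P_{0,t+1}\|\le Ca_t^+a_0^+\,m[P_{1,t}\one]\le C\,(a_t^+a_0^+/a_0^-)\,z_t .
\]
Now $\ln z_t$ is superadditive, $\ln\|P_{0,t}\|$ is subadditive, and both are integrable by Eq.~(\ref{chain}). By Kingman's theorem their growth rates exist almost surely and in the mean. They coincide because $t^{-1}\ln a_t^+\to0$ in probability. This proves Eq.~(\ref{rates}).

To prove Eq.~(\ref{gap}), fix $v,x,n$ and an integer $N$. Let $U_k$ be the conditional mean of $|M_Nn|^2$ given the path up to time $k$. This martingale is a positive quadratic form in $M_kn$, with coefficients depending on $X_k$. Given the path up to time $k$ and the point $X_{k+1}$, the value $U_{k+1}$ is proportional to a variable of the type $V$. By Taylor's formula, the logarithm of the mean of $V$ exceeds the mean of $\ln V$ by at least $\mathrm{Var}\,V/(2V_{\max}^2)$. This is bounded below by a number $\theta_k>0$ that depends only on $v$ in $[k,k+1]$ and is stationary in $k$. Applying Jensen's inequality to the average over $X_{k+1}$ and summing over $k$, we obtain
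\[
\E_B\ln|M_Nn|^2\le\ln\E_B|M_N|^2-\sum_{k<N}\theta_k .
\]
The average of $\ln|M_Nn|$ over directions is at least $\rho_N-\ln2$. Averaging over $n,x,v$ and letting $N\to\infty$ gives $2\lambda_\kappa\le\Lambda_\kappa-\E\theta_0<\Lambda_\kappa$.

\medskip
{\em Active polymers}. Let now $\eta>0$ and $\kappa\ge0$, and write $m=m[\Sigma]$. By It\^o's formula the total energy $\En=\frac12(\|u\|^2+m)$ obeys
\begin{equation}
d\En=\Big(F+\frac{4\eta\nu}{\tau^2}-\nu\|\nabla u\|^2-\alpha\|u\|^2-\frac m\tau\Big)dt+\int u\cdot dW .
\label{ito}
\end{equation}
Its average is the balance of Ref.~\cite{BCM03},
\begin{equation}
F=\alpha\langle|u|^2\rangle+\nu\langle|\nabla u|^2\rangle+D,\qquad
D=\frac{2\eta\nu}{\tau^2}\big(\langle\tr\sigma\rangle-2\big),
\label{bal}
\end{equation}
where $D$ is the power absorbed by the polymers.

\medskip
(A) {\em Every stationary state has $\lambda\tau<1$ and $L_n\le n/\tau$ for $0\le n\le2$, and satisfies}
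\begin{equation}
\alpha\langle|u|^2\rangle+4\nu\lambda^2\Big(1+\frac{\eta}{1-\lambda^2\tau^2}\Big)\le F .
\label{A}
\end{equation}

To see this, drop the first term of Eq.~(\ref{duh}), which is positive, and send the initial time to $-\infty$. This gives $m[\sigma]\ge2$ in each realization, hence $D\ge0$, and on average
\begin{equation}
\langle\tr\sigma\rangle\ge\frac2\tau\int_0^\infty e^{-2t/\tau}\langle|M_t|^2\rangle\,dt .
\label{sum}
\end{equation}
The left side is finite, so $L_2\le2/\tau$. H\"older's inequality covers $n<2$. By Eq.~(\ref{lyap}) and convexity, $\langle|M_t|^2\rangle=2\langle\cosh2\rho_t\rangle\ge2\cosh2\lambda t$ for all $t$. Therefore $\lambda\tau<1$ and
\[
\langle\tr\sigma\rangle\ge\frac{2}{1-\lambda^2\tau^2},\qquad D\ge\frac{4\eta\nu\lambda^2}{1-\lambda^2\tau^2}.
\]
Finally, $\dot\rho_t$ is at most the largest strain eigenvalue, whose mean square is $\langle|\nabla u|^2\rangle/4$. Thus $\langle|\nabla u|^2\rangle\ge4\lambda^2$, and Eq.~(\ref{A}) follows from Eq.~(\ref{bal}).

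The second term of Eq.~(\ref{A}) is exactly the dissipation of the fluid in a steady planar extension of rate $\lambda$. For the Cram\'er function of $\gamma=\rho_t/t$, the bound on $L_2$ means $S(\gamma)\ge2(\gamma-1/\tau)$. A Newtonian flow with tail exponent $0<q<1$ violates it, since $L_{2q}=2q/\tau$ and convexity give $L_2>2/\tau$. Any amount of polymer must then modify the right tail of $S$. This accounts for the change of that tail observed in Ref.~\cite{BCM03} at $Wi=0.4$, where $q=0.66$.

\medskip
{\em The dilute limit}. We now let $\eta\to0$, keeping $\nu,\alpha,\tau$ and the forcing fixed.

\medskip
(B) {\em Assume (N1), (N2) and $Wi>1$. There are $D_*,\eta_*,\kappa_*>0$ such that $D\ge D_*$ in every stationary state with $0<\eta\le\eta_*$ and $0\le\kappa\le\kappa_*$.}

\medskip
(C) {\em Assume (N1), fix $\kappa>0$, and set}
\begin{equation}
\tau_c=2/\Lambda_\kappa .
\end{equation}
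{\em If $\tau>\tau_c$, there is $D_*>0$ such that $D\ge D_*$ in every stationary state with $\eta>0$ small enough. If $\tau<\tau_c$, then along any sequence of stationary states with $\eta\to0$ one has $D\to0$, and $u$ converges in law to the Newtonian flow. Moreover $\lambda_\kappa\tau_c<1$.}

\medskip
The last assertion is Eq.~(\ref{gap}). A lower bound on $D$ is visible in finitely many Fourier modes of the velocity. The Newtonian enstrophy balance is $\sum_kk^2(\alpha+\nu k^2)\E|v_k|^2=F_\omega$, so the modes $|k|>K$ of $v$ dissipate at most $F_\omega/K^2$ of the injected power. With $K^2=2F_\omega/D_*$, Eq.~(\ref{bal}) gives
\begin{equation}
\sum_{|k|\le K}(\alpha+\nu k^2)\big(\E|v_k|^2-\E|u_k|^2\big)\ge D_*/2 .
\label{dep}
\end{equation}
Neither $K$ nor $D_*$ depends on $\eta$, and viscous dissipation has not been neglected.

We turn to the proofs. Take $\eta\le1$, and let $\E_0$ be the expectation given the past at time $0$. By Poincar\'e's inequality the drift in Eq.~(\ref{ito}) is at most $C-c\En$, and the quadratic variation grows at a rate at most $C\En$. It\^o's formula and Doob's inequality then give
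\begin{equation}
\E_0\En(t)^l\le e^{-ct}\En(0)^l+C\quad(l=1,2),\qquad
\E_0\Big(\sup_{t\le T}\En(t)+\Omega_T\Big)^2\le C_T\big(1+\En(0)^2\big).
\label{mom}
\end{equation}
Hence $\E\En^2\le C$ in all stationary states. These constants do not depend on $\kappa$.

The first step is to show that vanishing $D$ forces strong convergence of the velocity gradients. Consider stationary states with $\eta_j\to0$ and $D_j\to0$, and fix $T$. Along a subsequence, the pairs $(u^j,W^j)$ can be realized on one probability space so that they converge to a stationary Newtonian pair $(v,W)$, with
\begin{equation}
\E\int_0^T\|\nabla(u^j-v)\|^2dt\to0 .
\label{strong}
\end{equation}
Indeed, $\langle|\Sigma|\rangle\le\E m=\tau D+4\eta\nu/\tau\to0$, so the time integral of the polymer force vanishes in $C([0,T];H^{-3})$. By Eq.~(\ref{mom}), $u^j$ is bounded in probability in $L^\infty_tL^2\cap L^2_tH^1$, and the other drift terms of Eq.~(\ref{u}) in $L^\infty_tH^{-3}$. The laws of $u^j$ are thus tight in $C_tH^{-3}\cap L^2_tL^2$. As in Ref.~\cite{FG95}, Skorokhod's theorem gives an almost sure limit $v$ that solves the Newtonian equation, with $v(0)$ independent of $W$. The law of $v(t)$ does not depend on $t$, so it is $\mu$. By the energy balances of $u^j$ and $v$,
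\[
\E\int_0^T(\alpha\|u^j\|^2+\nu\|\nabla u^j\|^2)\,dt=T(F-D_j)\;\to\;TF=\E\int_0^T(\alpha\|v\|^2+\nu\|\nabla v\|^2)\,dt .
\]
Weak convergence together with convergence of this Hilbert norm gives Eq.~(\ref{strong}).

The deformation matrices then converge as well. Let $\kappa_j\to\kappa$, and let $X^j$ and $X$ be the paths in $u^j$ and $v$ with the same starting point and the same $B$. Put $w=u^j-v$. Gronwall's lemma, applied to the paths and then to the matrices, gives
\begin{equation}
|M^j_T-M_T|\le C_v\big(e^{C_v d_j}-1\big),\qquad
d_j=\int_0^T(|w|+|\nabla w|)(X^j_t,t)\,dt+|\sqrt{\kappa_j}-\sqrt\kappa|\sup_{t\le T}|B_t| ,
\label{gron}
\end{equation}
where $C_v$ depends only on $T$ and the $C^2$ norm of $v$. No uniform smoothness of $u^j$ is needed.

We can now prove (B). The idea, which goes back to Furstenberg and Kifer \cite{FK83}, is that a small perturbation cannot steer line elements onto the contracting direction, because that direction depends on the future forcing. If (B) fails, there are stationary states with $\eta_j,\kappa_j,D_j\to0$. In the $j$-th state, launch a line element from a uniformly distributed point and cut its history into blocks of length $T$. Since $\lambda<1/\tau$ by (A), in some block its mean logarithmic stretching is at most $T/\tau$. Shifting that block to $[0,T]$, we have
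\[
\langle\ln|M^j_Tn^j|\rangle\le T/\tau ,
\]
where $n^j$ is the direction of the element at the start of the block. The point $X_0$ is uniform and independent of the flow. The triple $(u^j(0),X_0,n^j)$ is independent of the later forcing.

Because $X^j_t$ is uniform, Eqs.~(\ref{strong}) and (\ref{gron}) show that $(u^j(0),X_0,W^j,M_T^j)$ converges in law to $(v(0),X_0,W,M_T)$. Adjoin $n^j$ and pass to a subsequence that converges jointly in law. In the limit $(v(0),X_0,n)$ is independent of $W$, and $M_T$ is a function of $(v(0),X_0,W)$. The variables $\ln|M_T^jn^j|$ have mean square at most $T^2F/\nu$, so their means converge. Let $h_T(v_0,x,n)$ be the Newtonian average of $\ln|M_Tn|$ over the forcing, for given initial data. We conclude that for every $T$
\begin{equation}
\int\mu(dv_0)\int dx\,\min_{|n|=1}h_T(v_0,x,n)\le T/\tau .
\label{hT}
\end{equation}

To evaluate the left side for large $T$, put $R_T=T^{-1}\int_0^T|\nabla v(X_t,t)|\,dt$. By the ergodic theorem $R_T$ converges almost surely to a limit with the same mean. Also $T^{-1}\ln|M_Tn|+R_T\ge0$. Fix a typical $(v_0,x)$. Any sequence $T\to\infty$ has a subsequence along which the minimizers $n_T$ tend to a nonrandom vector $n$. By Oseledets' theorem there is almost surely one contracting direction, and by (N2) it is almost surely not $n$. Decomposing $n_T$ along these two directions gives $T^{-1}\ln|M_Tn_T|\to\lambda_0$. Apply Fatou's lemma to $T^{-1}\ln|M_Tn_T|+R_T$, first over the forcing and then over $(v_0,x)$. The left side of Eq.~(\ref{hT}), divided by $T$, has lower limit at least $\lambda_0$. Thus $Wi\le1$, a contradiction, and (B) is proved.

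For the first half of (C), Eq.~(\ref{duh}) gives
\begin{equation}
m(T)\ge e^{-2T/\tau}z_T\,m(0).
\label{low}
\end{equation}
Since $\ln m$ is stationary and integrable, $\E\ln z_T\le2T/\tau$ in every stationary state. Suppose that $\eta_j,D_j\to0$ at fixed $\kappa>0$. Then $\E I_T[u^j-v]\to0$. This follows from Eq.~(\ref{strong}) away from $t=0$, and from $\E\|\nabla(u^j-v)(t)\|^2\le4F/\nu$ near $t=0$. Take a subsequence along which $I_T[u^j-v]\to0$ almost surely. By Eqs.~(\ref{nash}) and (\ref{gron}), $M_T^j-M_T\to0$ in probability with respect to $B$, uniformly in $x$. Since $M_T$ is bounded for given $v$, we get $\liminf_jz_T[u^j]\ge z_T[v]$. Fatou's lemma, applied to $\ln z_T[u^j]+CI_T[u^j]\ge0$, gives $\E\ln z_T[v]\le2T/\tau$. By Eq.~(\ref{rates}), $\Lambda_\kappa\le2/\tau$. No such sequence can therefore exist when $\tau>\tau_c$.

For the second half of (C), let $\tau<\tau_c$. Linear stability of the Newtonian flow is not enough, since a finite stress might sustain itself. We show that a weak stress decays on average, and that every state can reach the region of weak stress. This follows the method of average Lyapunov functions for stochastic persistence and extinction \cite{B18,CZH21,FS24}. Set $\beta=2b/\nu$ and define the subadditive quantity
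\[
G_t=\ln\|P_{0,t}\|-2t/\tau+\beta\,[\En(t)-\En(0)] .
\]
Equation (\ref{ito}) gives $\nu\E_0\Omega_t\le\En(0)-\E_0\En(t)+Ct$. Together with Eqs.~(\ref{chain}) and (\ref{mom}), this yields
\begin{equation}
\E_0G_t\le C(1+t)-\frac b\nu(1-e^{-ct})\,\En(0),\qquad \E_0G_t^2\le C_t\big(1+\En(0)^2\big).
\label{G}
\end{equation}
The same bounds hold for the Newtonian flow started from any $v_0\in L^2$. In that case we write $g_t(v_0)=\E_0G_t$.

We first compare $u$ with a Newtonian solution $v$ driven by the same forcing. For $w=u-v$, the usual two-dimensional energy estimate and Eqs.~(\ref{duh}) and (\ref{chain}) give
\begin{equation}
\frac{d}{dt}\|w\|^2+\nu\|\nabla w\|^2\le C\|\nabla v\|^2\|w\|^2+C\|\Sigma\|^2,\qquad
\|\Sigma(t)\|\le e^{b\Omega_t}\big(e^{-t/\tau}\|\Sigma(0)\|+C\eta\big).
\label{w}
\end{equation}
Let $s^u$ and $s^v$ be the images of one field of unit norm under the two propagators. Their difference $r$ obeys
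\[
\frac{d}{dt}\|r\|^2\le C(1+\|\nabla u\|^2)\|r\|^2+C\big(\|w\|_{L^4}\|\nabla s^v\|+\|\nabla w\|\,\|s^v\|_{L^4}\big)\|r\|_{L^4}.
\]
By Eq.~(\ref{L2}), $s^u$ and $s^v$ are bounded in $L_t^\infty L^2\cap L_t^2H^1\subset L^4_{t,x}$ in terms of $t$ and the two values of $\Omega_t$. The propagators are thus close in operator norm when $w$ is small in $L_t^\infty L^2\cap L_t^2H^1$. Using $\|P_{0,t}\|\ge1$ and the moment bounds (\ref{mom}) and (\ref{G}), we draw two conclusions. First, $g_t$ is continuous on $L^2$ (take $\Sigma=0$ and $w(0)$ small). Second, $\E_0G_t-g_t(u(0))\to0$ as $\eta+\|\Sigma(0)\|\to0$, uniformly for bounded $\En(0)$ (take $w(0)=0$).

Next, there is $T$ such that $g_T(v_0)\le-2$ for all $v_0$. Otherwise $g_{T_j}(v_0^j)>-2$ for some $T_j\to\infty$, and Eq.~(\ref{G}) forces $\|v_0^j\|^2=O(T_j)$. By Eq.~(\ref{rates}) and $\Lambda_\kappa<2/\tau$, we can fix $\ell$ with $\int g_\ell\,d\mu<0$. Let $\mu_j$ be the law of the solution from $v_0^j$, averaged over $0\le t\le T_j-\ell$. By Eq.~(\ref{ito}) these laws have bounded mean enstrophy, so they are tight in $L^2$. Their limit points are stationary by the Krylov--Bogoliubov argument, and hence equal $\mu$. Cut $[0,T_j]$ into blocks of length $\ell$ with a uniformly random offset, and bound the two end pieces by Eq.~(\ref{G}). Subadditivity gives
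\[
g_{T_j}(v_0^j)\le\frac{T_j-\ell}{\ell}\int g_\ell\,d\mu_j+2C(1+\ell).
\]
As $g_\ell$ is continuous and bounded above, the right side tends to $-\infty$, a contradiction.

Fix this $T$. We use Eq.~(\ref{G}) when $\En(0)$ is large, and the comparison with $v$ otherwise. This gives $\delta>0$ such that
\begin{equation}
\E_0G_T\le-1\qquad\text{whenever}\quad \eta\le\delta,\quad\|\Sigma(0)\|\le\delta .
\label{drift}
\end{equation}

To exploit this drift we use an elementary fact. If $\xi$ and $\xi'$ have the same law and $(\xi'-\xi)_+$ is integrable, then $\E(\xi'-\xi)\ge0$. To see it, truncate both variables to $[-L,L]$ and apply Fatou's lemma as $L\to\infty$.

Take any sequence of stationary states with $\eta_j\to0$. The norms $\|\Sigma\|$ are bounded in probability. Indeed $\|\sigma\|^2\ge m[\sigma]^2/2\ge m[\sigma]$, so relaxation can only lower $\|\sigma\|$, and Eq.~(\ref{L2}) holds for $\sigma$ itself. The fact just stated, applied to $\ln\|\sigma\|$, gives $\E(\|\nabla\sigma\|^2/\|\sigma\|^2)\le C$. Nash's inequality gives $\|\Sigma\|\le Cm\,(1+\|\nabla\sigma\|/\|\sigma\|)$, and the bound follows.

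Put $Y=\|\Sigma\|e^{\beta\En}$. By Eq.~(\ref{duh}),
\[
Y(T)\le Y(0)\,e^{G_T}+C\eta\,e^{b\Omega_T+\beta\En(T)},
\]
and the last term tends to zero in probability. Along a subsequence $(Y(0),Y(T),G_T)$ converges in law to a triple $(y,y',G)$, where $y$ and $y'$ have the same law and $y'\le ye^G$. The events $y=0$ and $y'=0$ therefore coincide almost surely. Define $\xi=\ln\min(y,\delta)$ if $y>0$ and $\xi=0$ otherwise, and define $\xi'$ likewise. Then $\xi'-\xi\le G$ when $0<y<\delta$, and $\xi'-\xi\le0$ elsewhere. Since $G_T$ is uniformly integrable, Eq.~(\ref{drift}) passes to the limit when tested against continuous nonnegative functions of $Y(0)$ supported in $(0,\delta)$. Consequently
\begin{equation}
0\le\E(\xi'-\xi)\le\E[G;\,0<y<\delta]\le-\mathrm{Prob}(0<y<\delta).
\label{hole}
\end{equation}
The limit law thus gives no weight to $(0,\delta)$.

Suppose that $m$ does not tend to zero in probability along this subsequence. Then there are $m_0,R,p_0>0$ such that, for infinitely many $j$, the event $\{m(0)>m_0,\ \|\Sigma(0)\|+\En(0)<R\}$ has probability at least $p_0$. For $t\ge1$, consider also the event that $W$, with $W(0)=0$, stays below $1/t$ in the $C^2$ norm throughout $[0,t]$. It is independent of the first event and has a probability $p_t>0$. On it, for $\eta\le1/t$, the energy $\tilde\En=\frac12(\|u-W\|^2+m)$ obeys
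\[
\dot{\tilde\En}+\nu\|\nabla(u-W)\|^2\le\frac Ct\,(1+\tilde\En)\qquad\text{on }[0,t].
\]
Here the only stress term that does not cancel is $\int\Sigma:\nabla W$, which is at most $Cm/t$. On both events, then, $\En(t)+\Omega_t\le C_R$ independently of $t$, and Eq.~(\ref{w}) gives $Y(t)\le C'_R(e^{-t/\tau}+\eta)$. Fix $t$ so that this is below $\delta/2$ for small $\eta$.

On the other hand, Eqs.~(\ref{chain}) and (\ref{low}) give $Y(t)\ge m(t)/\sqrt2\ge m_0e^{-2t/\tau-CI_t[u]}/\sqrt2$, and $\E I_t[u]$ is bounded uniformly in $j$. For some $\delta'>0$ we therefore have $\mathrm{Prob}(\delta'\le Y(t)\le\delta/2)\ge p_0p_t/2$ for infinitely many $j$. By stationarity this contradicts Eq.~(\ref{hole}). Hence $m\to0$ in probability. As $\E m^2\le C$, we get $D\le\E m/\tau\to0$. The sequence was arbitrary, and Eq.~(\ref{strong}) completes the proof of (C).

\medskip
We conclude with the role of concentration. In the linear model with stress diffusion, whether the feedback survives dilution is decided by the single Newtonian rate $\Lambda_\kappa$, which a passive simulation can measure. Above $\tau_c$ there is no minimal concentration: Eq.~(\ref{bal}) and $D_*\le D\le F$ show that $\langle\tr\sigma\rangle$ is of order exactly $1/\eta$. For real molecules this can last only until their finite length is felt. In the window $2/\Lambda_\kappa<\tau<1/\lambda_\kappa$ a typical passive molecule stays coiled, yet the depletion (\ref{dep}) remains finite as $\eta\to0$.

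Our arguments give no explicit value of $D_*$, no uniformity in the Reynolds number, and no information at $\tau=\tau_c$. They also do not show that the window keeps a finite width as $\kappa\to0$. Whether the model without diffusion has a singular limit at some $Wi<1$ remains open.

\begin{thebibliography}{99}
\bibitem{AK02} Y. Amarouchene and H. Kellay, Phys. Rev. Lett. {\bf 89}, 104502 (2002).
\bibitem{BCM03} G. Boffetta, A. Celani, and S. Musacchio, Phys. Rev. Lett. {\bf 91}, 034501 (2003); arXiv:nlin/0303008.
\bibitem{BFL00} E. Balkovsky, A. Fouxon, and V. Lebedev, Phys. Rev. Lett. {\bf 84}, 4765 (2000).
\bibitem{BFL01} E. Balkovsky, A. Fouxon, and V. Lebedev, Phys. Rev. E {\bf 64}, 056301 (2001); arXiv:nlin/0104035, Eqs.~(2.17), (3.13) and Sec.~IV.
\bibitem{C00} M. Chertkov, Phys. Rev. Lett. {\bf 84}, 4761 (2000).
\bibitem{PPV23} J. R. Picardo, E. L. C. VI M. Plan, and D. Vincenzi, J. Fluid Mech. (2023); arXiv:2301.02990.
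\bibitem{BC18} R. Benzi and E. S. C. Ching, Annu. Rev. Condens. Matter Phys. {\bf 9}, 163 (2018).
\bibitem{B02} J. Bochi, Ergodic Theory Dynam. Systems {\bf 22}, 1667 (2002).
\bibitem{FT24} F. Flandoli and Y. Tahraoui, arXiv:2410.00520.
\bibitem{BT26} F. Butori and Y. Tahraoui, arXiv:2605.15742.
\bibitem{GR26} P. Garg and M. E. Rosti, arXiv:2608.26479.
\bibitem{CK12} P. Constantin and M. Kliegl, Arch. Ration. Mech. Anal. {\bf 206}, 725 (2012).
\bibitem{KS12} S. Kuksin and A. Shirikyan, {\em Mathematics of Two-Dimensional Turbulence} (Cambridge University Press, 2012).
\bibitem{BBP22} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, J. Eur. Math. Soc. {\bf 24}, 1893 (2022); arXiv:1809.06484, Secs.~1.1 and 1.2.
\bibitem{HM06} M. Hairer and J. C. Mattingly, Ann. of Math. {\bf 164}, 993 (2006).
\bibitem{CR24} W. Cooperman and K. Rowan, arXiv:2408.02459.
\bibitem{N58} J. Nash, Amer. J. Math. {\bf 80}, 931 (1958).
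\bibitem{FG95} F. Flandoli and D. Gatarek, Probab. Theory Related Fields {\bf 102}, 367 (1995).
\bibitem{FK83} H. Furstenberg and Y. Kifer, Israel J. Math. {\bf 46}, 12 (1983).
\bibitem{B18} M. Bena\"{\i}m, {\em Stochastic persistence}, arXiv:1806.08450.
\bibitem{CZH21} M. Coti Zelati and M. Hairer, Commun. Math. Phys. {\bf 383}, 2243 (2021).
\bibitem{FS24} J. F\"oldes and D. Stacy, {\em Stochastic extinction, an average Lyapunov function approach}, preprint (2024).
\end{thebibliography}
\end{document}
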